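\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\,d\mathcal H^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the measure property for planar functionals relaxed under strict convergence in $BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider functionals on maps from a planar domain into $\R^m$ that grow at most linearly in the minors of the gradient, and relax them with respect to strict convergence in $BV$. Scala proved that, for polyconvex integrands, the relaxed functional is a Borel measure as a function of the domain. We give a short proof of this theorem. The main point is that two sequences converging strictly to the same map can be joined by ordinary cut-off functions, in such a way that the area of the graph over the transition layer tends to zero. The argument uses neither convexity nor coercivity of the integrand.
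\end{abstract}

\noindent {\bf AMS (MOS) 2020 Subject Classification:} 49J45, 49Q05, 26B30, 28A75.

\section{Introduction}

Energies depending on the minors of the gradient occur in nonlinear elasticity \cite{Ball} and in the theory of minimal surfaces. The model with linear growth is the area of the graph of a $C^1$ map $v$ from a bounded open set $\Om\subset\R^2$ into $\R^m$. Over a Borel set $E\subseteq\Om$ it equals
\[
\mathbb A(v,E):=\int_E|\mathcal M(\nabla v)|\,dx,\qquad
|\mathcal M(\nabla v)|=\sqrt{1+|\nabla v|^2+|\partial_1v\wedge\partial_2v|^2},
\]
where $\mathcal M(\xi)$ lists the minors of the matrix $\xi$. We consider more generally
\begin{equation}\label{eq:F}
F(v,E):=\int_E f(x,v,\nabla v)\,dx,
\end{equation}
where $f:\Om\times\R^m\times\R^{m\times2}\to\R$ is a Borel function satisfying, for some $C_f>0$,
\begin{equation}\label{eq:growth}
0\le f(x,y,\xi)\le C_f|\mathcal M(\xi)|\qquad\text{for all }(x,y,\xi).
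\end{equation}

Such functionals are extended to non-smooth maps by relaxation. If $L^1$ convergence is used and $m\ge2$, the result is non-local: confirming a conjecture of De Giorgi, Acerbi and Dal Maso \cite{ADM} showed that the relaxed area need not be subadditive in the domain. This motivates the use of strict convergence. For $u\in BV(\Om;\R^m)$ and $A\subseteq\Om$ open, set
\begin{equation}\label{eq:relax}
\mathcal F(u,A):=\inf\Big\{\liminf_{k\to\infty}F(v_k,A):\ (v_k)\subset C^1(A;\R^m),\ v_k\to u\text{ strictly in }BV(A;\R^m)\Big\}.
\end{equation}
For the area, this relaxation was related to Cartesian currents by Mucci \cite{Mucci} and computed on several classes of maps in \cite{BCS,BCS2,C}. Formulas for other polyconvex integrands are given in \cite{MS}. Carano and Mucci \cite{CM} showed that subadditivity still fails for maps from $\R^3$ to $\R^3$. In the plane, the following holds.

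\begin{theorem}\label{thm:main}
Let $\Om\subset\R^2$ be a bounded open set, let $m\ge1$, and let $f$ be a Borel function satisfying \eqref{eq:growth}. For every $u\in BV(\Om;\R^m)$ there is a Borel measure on $\Om$, with values in $[0,+\infty]$, that agrees with $\mathcal F(u,\cdot)$ on all open subsets of $\Om$.
\end{theorem}

This theorem is due to Scala \cite[Theorem 1.1]{Scala} for $f=g(\mathcal M(\xi))$, where $g$ is convex, $0\le g\le C_g(1+|\cdot|)$, and $g$ bounds the minors of order two from above up to a constant. These integrands satisfy \eqref{eq:growth} with $C_f=2C_g$, because $|\mathcal M|\ge1$. So Theorem \ref{thm:main} contains Scala's result, and it shows that convexity and coercivity can be dropped.

To our knowledge the proof in \cite{Scala} is the only one available. Its difficult part is the gluing of two approximations $v,w$ of $u$ along a curve $\Gamma$. If $\Gamma$ crosses a jump of $u$, then $v-w$ need not be uniformly small on $\Gamma$. Scala therefore shows that the traces converge strictly on suitable curves, aligns them by a reparametrization (following \cite{BCS2,C}), and deforms a tubular neighborhood of $\Gamma$ to make room for a two-stage interpolation.

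Our observation is that the traces do not have to be aligned. If $\tau$ is the unit tangent to $\Gamma$, passing affinely from $v$ to $w$ across a very thin layer costs, in the limit, at most the area
\[
\int_\Gamma\big(|v-w|+|(v-w)\wedge\partial_\tau v|+|(v-w)\wedge\partial_\tau w|\big)\dH .
\]
Informally, where $v-w$ is large it is almost parallel to the jump of $u$. So are $\partial_\tau v$ and $\partial_\tau w$, and hence the exterior products are small. Proposition \ref{prop:glue} makes this rigorous by means of one test field from the definition of $|Du|(\Om)$. Its proof is a computation with $C^1$ maps. It involves no traces or fine properties of $BV$ functions, no reparametrizations and no deformations of the domain.

Several ideas are borrowed. From \cite{Scala} we keep the general plan: glue along curves, glue infinitely many times near the boundary, and apply the De Giorgi--Letta criterion. That strict approximations cross a jump along a segment is known from \cite{JJ,BCS2,C}. Selecting a cut-off function by averaging is De Giorgi's method for the fundamental estimate (see \cite{DM}). Lemma \ref{lem:sigma} is the usual mechanism behind Reshetnyak's continuity theorem (compare \cite{Spector}). The overlapping shells in Proposition \ref{prop:inner} are a standard device for inner regularity (see, e.g., \cite{HKLL}). What is new is the gluing estimate, and the shorter route to the theorem that it allows.

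Section \ref{sec:notation} fixes the notation and Section \ref{sec:tools} contains two elementary lemmas. The gluing estimate is proved in Section \ref{sec:glue}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Notation and setting}\label{sec:notation}

\subsection{Notation}

\textbf{Vectors and matrices:} All norms and scalar products, including those of matrices, are Euclidean. For $a,b\in\R^m$ we write $a\wedge b:=(a_ib_j-a_jb_i)_{i<j}$, so that $a\wedge a=0$ and $|a\wedge b|\le|a||b|$. For every orthonormal basis $(\tau,\nu)$ of $\R^2$ and every $\xi\in\R^{m\times2}$,
\begin{equation}\label{eq:M}
|\xi|\le|\mathcal M(\xi)|\le1+|\xi|+|\xi\tau\wedge\xi\nu|.
\end{equation}

\noindent\textbf{Functions of bounded variation:} Let $A\subset\R^2$ be open and $u\in BV(A;\R^m)$. Then
\begin{equation}\label{eq:TV}
|Du|(A)=\sup\Big\{-\int_Au\cdot\dv\sigma\,dx:\ \sigma\in C^1_c(A;\R^{m\times2}),\ |\sigma|\le1\Big\}.
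\end{equation}
A sequence $(v_k)\subset BV(A;\R^m)$ converges strictly to $u$ if $v_k\to u$ in $L^1(A;\R^m)$ and $|Dv_k|(A)\to|Du|(A)$. By lower semicontinuity, the second condition can be replaced by $\limsup_k|Dv_k|(A)\le|Du|(A)$. Strictly converging sequences of smooth maps always exist \cite[Theorem 3.9]{AFP}. Strict convergence implies that $|Dv_k|\to|Du|$ weakly star \cite[Proposition 3.15]{AFP}. Thus, for $\zeta\in C_c(A)$ and $K\subset A$ compact,
\begin{equation}\label{eq:weak}
\int_A\zeta\,d|Dv_k|\to\int_A\zeta\,d|Du|,\qquad\limsup_{k\to\infty}|Dv_k|(K)\le|Du|(K).
\end{equation}

\noindent\textbf{Cut-off functions:} Let $K$ be a compact subset of an open set $V$. A \emph{cut-off between $K$ and $V$} is a function $\phi\in C_c^\infty(V)$, extended by zero, with $0\le\phi\le1$ and $\phi=1$ on $K$. Its \emph{transition layer} is the open set
\[
T_\phi:=\{0<\phi<1\}\subseteq V\setminus K.
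\]
Every point outside $T_\phi$ is an extremum point of $\phi$, so $\nabla\phi$ vanishes there. Hence, for $C^1$ maps $v,w$ and $z=\phi v+(1-\phi)w$,
\begin{equation}\label{eq:outside}
(z,\nabla z)=(v,\nabla v)\ \text{ on }\{\phi=1\},\qquad(z,\nabla z)=(w,\nabla w)\ \text{ on }\{\phi=0\}.
\end{equation}

\subsection{Setting of the problem}

From now on $\Om$, $f$ and $u$ are as in Theorem \ref{thm:main}. For $A\subseteq\Om$ open, $\mathcal S(A)$ denotes the class of sequences in $C^1(A;\R^m)\cap BV(A;\R^m)$ that converge strictly to $u$ in $A$. These are the competitors in \eqref{eq:relax}.

The restriction of a sequence in $\mathcal S(\Om)$ need not belong to $\mathcal S(A)$. It is therefore convenient to work with an auxiliary set function in which all competitors are defined on $\Om$:
\[
\lambda(K):=\inf\Big\{\liminf_{k\to\infty}F(v_k,K):\ (v_k)\in\mathcal S(\Om)\Big\},\qquad K\subset\Om\text{ compact}.
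\]
Directly from the definition, $\lambda(\varnothing)=0$ and
\begin{equation}\label{eq:super}
\lambda(K_1)+\lambda(K_2)\le\lambda(K_1\cup K_2)\qquad\text{if }K_1\cap K_2=\varnothing.
\end{equation}
Passing to a subsequence, for each $\eps>0$ we can find $(v_k)\in\mathcal S(\Om)$ with $F(v_k,K)\le\lambda(K)+\eps$ for all $k$.

\section{Tools and preliminary results}\label{sec:tools}

\subsection{Set functions and measures}

We use the following classical criterion, see \cite[Theorem 1.53]{AFP}.

\begin{theorem}[De Giorgi--Letta]\label{thm:DGL}
Let $\mu$ be a non-decreasing function from the open subsets of $\Om$ to $[0,+\infty]$, with $\mu(\varnothing)=0$. Suppose that, for all open sets $A,A_1,A_2\subseteq\Om$,
\begin{itemize}
\item[(i)] $\mu(A)=\sup\{\mu(B):B\text{ open},\ B\subset\subset A\}$;
\item[(ii)] $\mu(A_1\cup A_2)\ge\mu(A_1)+\mu(A_2)$ whenever $A_1\cap A_2=\varnothing$;
\item[(iii)] $\mu(A_1\cup A_2)\le\mu(A_1)+\mu(A_2)$.
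\end{itemize}
Then $\mu$ extends to a Borel measure on $\Om$.
\end{theorem}

\subsection{A common direction for the gradients}

Let $\sigma\in C_c^1(\Om;\R^{m\times2})$ with $|\sigma|\le1$. For $v\in C^1(\Om;\R^m)$, we measure how far $\nabla v$ is from pointing in the direction $\sigma$ by
\[
E_v:=|\nabla v|-\sigma\cdot\nabla v\ge0,\qquad R_v:=\nabla v-|\nabla v|\,\sigma.
\]

\begin{lemma}\label{lem:sigma}
For every $\eta>0$ there is $\sigma$ as above such that every $(v_k)\in\mathcal S(\Om)$ satisfies
\[
\limsup_{k\to\infty}\int_\Om E_{v_k}\,dx\le\eta,\qquad
\limsup_{k\to\infty}\int_\Om|R_{v_k}|\,dx\le\sqrt{2\eta\,|Du|(\Om)}.
\]
\end{lemma}

\begin{proof}
Choose $\sigma$ attaining the supremum in \eqref{eq:TV}, for $A=\Om$, up to $\eta$. Integrating by parts,
\[
\int_\Om E_{v_k}\,dx=\int_\Om|\nabla v_k|\,dx+\int_\Om v_k\cdot\dv\sigma\,dx\ \longrightarrow\ |Du|(\Om)+\int_\Om u\cdot\dv\sigma\,dx\le\eta.
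\]
Since $|\sigma|\le1$, expanding the square gives $|R_v|^2\le2|\nabla v|E_v$. The second bound now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Level curves of a smooth function}

Let $\psi\in C_c^\infty(\R^2)$. Its critical values form a compact set, which is negligible by Sard's theorem. So there is an interval $J=[a,b]$, with $0<a<b<1$, such that $\nabla\psi\ne0$ on the compact set $\Sigma:=\psi^{-1}(J)$. For $t\in J$, the set $\Gamma_t:=\{\psi=t\}$ is a finite union of disjoint smooth closed curves. Near $\Sigma$ we define the normal and tangent fields
\[
\nu:=\nabla\psi/|\nabla\psi|,\qquad\tau:=(-\nu_2,\nu_1),
\]
and we fix $\kappa>0$ such that $|\partial_\tau\tau|\le\kappa$ on $\Sigma$.

\begin{lemma}\label{lem:curve}
For every $t\in J$ and every vector-valued map $h$ of class $C^1$ near $\Sigma$,
\[
\sup_{\Gamma_t}|h|\le\int_{\Gamma_t}\big(|\partial_\tau h|+\kappa|h|\big)\dH.
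\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a component of $\Gamma_t$, let $\ell$ be its length, and let $\bar h$ be the mean of $h$ on $\gamma$. Then $|h-\bar h|\le\int_\gamma|\partial_\tau h|\dH$ on $\gamma$. As $\gamma$ is closed, $\tau$ has mean zero, so the choice $h=\tau$ gives $1\le\kappa\ell$. For general $h$ it follows that $|\bar h|\le\kappa\int_\gamma|h|\dH$, which proves the claim.
\end{proof}

\section{Gluing of strictly converging sequences}\label{sec:glue}

Let $K\subset V\subseteq\Om$, with $K$ compact and $V$ open. We define the cost of gluing two maps $v,w\in C^1(\Om;\R^m)$ as
\[
\omega_{K,V}(v,w):=\inf\big\{\mathbb A\big(\phi v+(1-\phi)w,\,T_\phi\big):\ \phi\text{ is a cut-off between }K\text{ and }V\big\}.
\]

\begin{prop}\label{prop:glue}
If $(v_k),(w_l)\in\mathcal S(\Om)$, then $\omega_{K,V}(v_k,w_l)\to0$ as $\min\{k,l\}\to\infty$.
\end{prop}

\begin{proof}
Fix a cut-off $\psi$ between $K$ and $V$, and let $J=[a,b]$, $\Sigma$, $\Gamma_t$, $\nu$, $\tau$, $\kappa$ be the objects associated with it in Section \ref{sec:tools}. In the first two steps $v,w\in C^1(\Om;\R^m)$ are fixed. We write $d:=v-w$, and on $\Sigma$ we set
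\[
H:=|d|+|d\wedge\partial_\tau v|+|d\wedge\partial_\tau w|.
\]

\textit{Step 1: Thin layers.} We claim that
\begin{equation}\label{eq:thin}
\omega_{K,V}(v,w)\le\int_{\Gamma_t}H\dH\qquad\text{for a.e. }t\in J.
\end{equation}
Let $\theta\in C^\infty(\R)$ be non-decreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For $t\in(a,b)$ and $0<\delta<b-t$, the function $\phi:=\theta((\psi-t)/\delta)$ is a cut-off between $K$ and $V$, and $T_\phi\subseteq\{t<\psi<t+\delta\}\subseteq\Sigma$.

Put $z:=\phi v+(1-\phi)w$ and $G:=\phi\nabla v+(1-\phi)\nabla w$. On $\Sigma$ we have $\nabla\phi=|\nabla\phi|\,\nu$, and so
\[
\partial_\tau z=G\tau,\qquad\partial_\nu z=G\nu+|\nabla\phi|\,d.
\]
Let $\Lambda$ be a bound for $|\nabla v|$ and $|\nabla w|$ on $\Sigma$. Since $G\tau$ is a convex combination of $\partial_\tau v$ and $\partial_\tau w$, \eqref{eq:M} gives
\[
|\mathcal M(\nabla z)|\le1+\Lambda+\Lambda^2+|\nabla\phi|\,H\qquad\text{on }\Sigma.
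\]
By the coarea formula,
\[
\mathbb A(z,T_\phi)\le(1+\Lambda+\Lambda^2)\,\mathcal L^2(\{t<\psi<t+\delta\})
+\int_t^{t+\delta}\frac1\delta\,\theta'\Big(\frac{s-t}{\delta}\Big)\Big(\int_{\Gamma_s}H\dH\Big)ds.
\]
Let $\delta\to0$. The first term tends to zero. The second tends to $\int_{\Gamma_t}H\dH$ whenever $t$ is a Lebesgue point of the inner integral. This proves \eqref{eq:thin}.

\textit{Step 2: Estimate on a level curve.} Let $\sigma\in C_c^1(\Om;\R^{m\times2})$ with $|\sigma|\le1$, and set $e:=\sigma\tau$. Then $e$ is an $\R^m$-valued map of class $C^1$ near $\Sigma$, with $|e|\le1$, and
\begin{equation}\label{eq:split}
\partial_\tau v=|\nabla v|\,e+R_v\tau,\qquad\partial_\tau w=|\nabla w|\,e+R_w\tau.
\end{equation}
Because $e\wedge e=0$, the leading terms in \eqref{eq:split} disappear when we differentiate $d\wedge e$:
\begin{equation}\label{eq:cancel}
\partial_\tau(d\wedge e)=(R_v\tau-R_w\tau)\wedge e+d\wedge\partial_\tau e.
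\end{equation}
Fix $c_\sigma\ge1+\kappa$ such that $c_\sigma\ge\kappa+|\partial_\tau e|$ on $\Sigma$, and define
\begin{align*}
P&:=|\nabla v|+|\nabla w|+\kappa|d|,& p(t)&:=\int_{\Gamma_t}P\dH,\\
Q&:=|R_v|+|R_w|+c_\sigma|d|,& q(t)&:=\int_{\Gamma_t}Q\dH.
\end{align*}
We apply Lemma \ref{lem:curve} to $d$ and, using \eqref{eq:cancel}, to $d\wedge e$. This gives
\[
|d|\le p(t),\qquad|d\wedge e|\le q(t)\qquad\text{on }\Gamma_t.
\]
By \eqref{eq:split}, on $\Gamma_t$ we then have
\[
H\le|d|+|d\wedge e|\,\big(|\nabla v|+|\nabla w|\big)+|d|\,\big(|R_v|+|R_w|\big)\le Q+q(t)P+p(t)Q.
\]
Integrating over $\Gamma_t$ and using \eqref{eq:thin}, we obtain
\begin{equation}\label{eq:level}
\omega_{K,V}(v,w)\le q(t)\big(1+2p(t)\big)\qquad\text{for a.e. }t\in J.
\end{equation}

\textit{Step 3: Averaging.} Take square roots in \eqref{eq:level} and integrate over $J$. The Cauchy--Schwarz inequality and the coarea formula give
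\begin{equation}\label{eq:average}
\omega_{K,V}(v,w)\le\frac1{(b-a)^2}\int_Jq\,dt\int_J(1+2p)\,dt\le C\,\|Q\|_{L^1(\Om)}\big(1+\|P\|_{L^1(\Om)}\big),
\end{equation}
where $C$ depends only on $\psi$ and $J$.

Now let $\eta>0$, take $\sigma$ from Lemma \ref{lem:sigma}, and apply \eqref{eq:average} to $v=v_k$ and $w=w_l$. The constants $\kappa$ and $c_\sigma$ do not depend on $k,l$, and $\|v_k-w_l\|_{L^1(\Om)}\to0$. Hence
\[
\limsup_{\min\{k,l\}\to\infty}\omega_{K,V}(v_k,w_l)\le2C\sqrt{2\eta\,|Du|(\Om)}\,\big(1+2|Du|(\Om)\big).
\]
Since $C$ does not depend on $\eta$, we conclude by letting $\eta\to0$.
\end{proof}

\begin{remark}
The proof uses twice that the domain is planar. There are no minors of order three in \eqref{eq:M}, and the level sets in Lemma \ref{lem:curve} are curves, on which $W^{1,1}$ embeds in $L^\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}: inner regularity and subadditivity}\label{sec:proof}

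We first express $\mathcal F(u,\cdot)$ in terms of $\lambda$. This settles all the hypotheses of Theorem \ref{thm:DGL} except subadditivity.

\begin{prop}[Approximation from inside]\label{prop:inner}
For every open set $A\subseteq\Om$,
\[
\mathcal F(u,A)=\sup\{\lambda(K):K\subset A\text{ compact}\}.
\]
\end{prop}

\begin{proof}
Denote the supremum by $L$.

\textit{Step 1: $L\le\mathcal F(u,A)$.} Let $K\subset A$ be compact and let $(v_k)\in\mathcal S(A)$. Take any $(w_k)\in\mathcal S(\Om)$ and a cut-off $\zeta$ between $K$ and $A$. The maps $z_k:=\zeta v_k+(1-\zeta)w_k$ belong to $C^1(\Om;\R^m)$ and converge to $u$ in $L^1(\Om;\R^m)$. Moreover,
\[
\int_\Om|\nabla z_k|\,dx\le\int_\Om|\nabla w_k|\,dx+\int_A\zeta\big(|\nabla v_k|-|\nabla w_k|\big)dx+\int_A|\nabla\zeta||v_k-w_k|\,dx,
\]
and the right-hand side tends to $|Du|(\Om)$ by \eqref{eq:weak}. Thus $(z_k)\in\mathcal S(\Om)$. Since $F(z_k,K)=F(v_k,K)\le F(v_k,A)$, we get $\lambda(K)\le\mathcal F(u,A)$.

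\textit{Step 2: Shells.} For the opposite inequality we may assume $L<\infty$. Set
\[
U_n:=\{x\in A:\dist(x,\R^2\setminus A)>1/n\},\qquad S_n:=\overline{U_{n+1}}\setminus U_{n-1}\quad(n\ge2).
\]
The sets $S_n$ are compact subsets of $A$, and $S_n\cap S_j=\varnothing$ for $j\ge n+3$. Splitting the indices modulo $3$ and using \eqref{eq:super}, we find
\[
\sum_{n\ge2}\big(\lambda(S_n)+|Du|(S_n)\big)\le3L+3|Du|(A)<\infty.
\]
Given $\eps>0$, choose $N\ge2$ such that the terms with $n>N$ have sum less than $\eps$. Put $K_N:=\overline{U_{N+1}}$ and $K_n:=S_n$ for $n>N$. Then
\begin{equation}\label{eq:sums}
\sum_{n\ge N}\lambda(K_n)\le L+\eps,\qquad\sum_{n\ge N}|Du|(K_n)\le|Du|(A)+\eps.
\end{equation}

\textit{Step 3: Gluing the shells.} Let $\eps_n:=2^{-n}\eps$. For each $n\ge N$ choose $(v_k^n)_k\in\mathcal S(\Om)$ such that
\begin{equation}\label{eq:c1}
F(v_k^n,K_n)\le\lambda(K_n)+\eps_n\qquad\text{for all }k.
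\end{equation}
By \eqref{eq:weak} and Proposition \ref{prop:glue}, there is $j_n$ such that, for all $k,l\ge j_n$,
\begin{equation}\label{eq:c2}
\|v_k^n-u\|_{L^1(\Om)}<\eps_n,\qquad\int_{K_n}|\nabla v_k^n|\,dx<|Du|(K_n)+\eps_n,\qquad\omega_{\overline{U_n},U_{n+1}}(v_k^n,v_l^{n+1})<\eps_n.
\end{equation}
We may take $(j_n)$ increasing. Set $y_n:=v^n_{j_n}$. By the last inequality in \eqref{eq:c2}, there are cut-offs $\phi_n$ between $\overline{U_n}$ and $U_{n+1}$ such that
\begin{equation}\label{eq:c3}
\mathbb A\big(\phi_ny_n+(1-\phi_n)y_{n+1},\,T_{\phi_n}\big)<\eps_n\qquad\text{for all }n\ge N.
\end{equation}
With $\phi_{N-1}:=0$, the functions $\phi_n-\phi_{n-1}$, $n\ge N$, are non-negative and form a locally finite partition of unity on $A$. Hence
\[
z:=\sum_{n\ge N}(\phi_n-\phi_{n-1})\,y_n
\]
belongs to $C^1(A;\R^m)$, and $\|z-u\|_{L^1(A)}\le\sum_n\eps_n\le\eps$.

On the open set $T_{\phi_n}\subseteq U_{n+1}\setminus\overline{U_n}$ we have $\phi_i=0$ for $i<n$ and $\phi_i=1$ for $i>n$. So there $z$ equals the map in \eqref{eq:c3}. If instead $x\in A$ lies in none of the layers, then $\phi_i(x)\in\{0,1\}$ and $\nabla\phi_i(x)=0$ for all $i$. In this case let $n$ be the first index with $\phi_n(x)=1$. Then $x\in K_n$, and $(z,\nabla z)=(y_n,\nabla y_n)$ at $x$.

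From \eqref{eq:growth}, \eqref{eq:M} and \eqref{eq:sums}--\eqref{eq:c3} we therefore obtain
\begin{align*}
F(z,A)&\le\sum_{n\ge N}\big(F(y_n,K_n)+C_f\,\eps_n\big)\le L+(2+C_f)\eps,\\
\int_A|\nabla z|\,dx&\le\sum_{n\ge N}\Big(\int_{K_n}|\nabla y_n|\,dx+\eps_n\Big)\le|Du|(A)+3\eps.
\end{align*}
The maps $z$ corresponding to $\eps=1,\frac12,\frac13,\dots$ thus form a sequence in $\mathcal S(A)$, and $\mathcal F(u,A)\le L$.
\end{proof}

\begin{prop}[Subadditivity]\label{prop:sub}
For all open sets $A_1,A_2\subseteq\Om$,
\[
\mathcal F(u,A_1\cup A_2)\le\mathcal F(u,A_1)+\mathcal F(u,A_2).
\]
\end{prop}

\begin{proof}
Let $K\subset A_1\cup A_2$ be compact. Choose open sets $W,V$ with
\[
K\setminus A_2\subset W\subset\subset V\subset\subset A_1.
\]
Then $K_1:=\overline V$ and $K_2:=K\setminus W$ are compact subsets of $A_1$ and $A_2$, respectively. By Proposition \ref{prop:inner} it is enough to prove that $\lambda(K)\le\lambda(K_1)+\lambda(K_2)$.

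Given $\eps>0$, take $(v_k),(w_k)\in\mathcal S(\Om)$ with $F(v_k,K_1)\le\lambda(K_1)+\eps$ and $F(w_k,K_2)\le\lambda(K_2)+\eps$ for all $k$. Proposition \ref{prop:glue} provides cut-offs $\phi_k$ between $\overline W$ and $V$ such that
\[
z_k:=\phi_kv_k+(1-\phi_k)w_k\qquad\text{satisfies}\qquad\alpha_k:=\mathbb A(z_k,T_{\phi_k})\to0.
\]
Since $\{\phi_k=1\}\subseteq K_1$ and $K\cap\{\phi_k=0\}\subseteq K_2$, \eqref{eq:outside} and \eqref{eq:growth} give
\begin{equation}\label{eq:subest}
F(z_k,K)\le\lambda(K_1)+\lambda(K_2)+2\eps+C_f\,\alpha_k.
\end{equation}

It remains to check that $(z_k)\in\mathcal S(\Om)$. As $z_k$ is a pointwise convex combination of $v_k$ and $w_k$, it converges to $u$ in $L^1(\Om;\R^m)$. Let $\eta>0$ and take $\sigma$ from Lemma \ref{lem:sigma}. Outside $T_{\phi_k}$ we have $E_{z_k}\le E_{v_k}+E_{w_k}$ by \eqref{eq:outside}, while $E_{z_k}\le2|\nabla z_k|$ on $T_{\phi_k}$. Therefore
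\[
\int_\Om|\nabla z_k|\,dx=\int_\Om\big(E_{z_k}+\sigma\cdot\nabla z_k\big)dx\le\int_\Om\big(E_{v_k}+E_{w_k}\big)dx+2\alpha_k-\int_\Om z_k\cdot\dv\sigma\,dx.
\]
By Lemma \ref{lem:sigma} and \eqref{eq:TV}, the upper limit of the right-hand side is at most $2\eta+|Du|(\Om)$. Since $\eta$ is arbitrary, $(z_k)\in\mathcal S(\Om)$. We conclude by letting $k\to\infty$ and then $\eps\to0$ in \eqref{eq:subest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:DGL} to $\mu:=\mathcal F(u,\cdot)$. By Proposition \ref{prop:inner}, $\mu$ is non-decreasing and $\mu(\varnothing)=0$. The same proposition gives (i), because every compact subset of $A$ lies in some open set $B\subset\subset A$. Together with \eqref{eq:super} it also gives (ii). Condition (iii) is Proposition \ref{prop:sub}.
\end{proof}

\end{document}
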